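\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BL}{\mathrm{BL}}
\renewcommand{\L}{\mathrm{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[The constant in cubical singular Brascamp-Lieb inequalities]{The constant in singular Brascamp-Lieb inequalities with cubical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the constant in the singular Brascamp-Lieb inequality with cubical structure exceeds the corresponding classical Brascamp-Lieb constant by at most one logarithm of a condition number. The kernel only needs to have a bounded Fourier transform and to satisfy H\"ormander's condition. The logarithm is necessary if one of the exponents is infinite.
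\end{abstract}

\maketitle

\section{Introduction}

A Brascamp-Lieb inequality estimates the integral of a product of functions, each composed with a linear surjection, by a product of Lebesgue norms. There is a criterion for its validity \cite{BCCT}, and its best constant can be found by testing on Gaussians \cite{Lieb}. A singular Brascamp-Lieb inequality has a Calder\'on-Zygmund kernel as a further factor in the integrand, see the survey \cite{survey}. Such inequalities are known only for special families of surjections, and it is a separate problem to determine how the constant behaves when the surjections degenerate. For the bilinear Hilbert transform this is the problem of uniform bounds \cite{T}, \cite{GL}, \cite{FST}.

We study this problem for the family with cubical structure. Let $m\ge 1$ and let $d_1,\dots,d_m$ be positive integers with sum $d$. We call $d_1=\dots=d_m=1$ the scalar case. Write points of $\R^{2d}$ as
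$$x=(x^0,x^1)=(x_1^0,\dots,x_m^0,x_1^1,\dots,x_m^1),\qquad x_i^e\in\R^{d_i}.$$
For a corner $j$ of the cube $Q=\{0,1\}^m$, let $\bar j$ be the opposite corner and let
$$\Pi_jx=(x_1^{j(1)},\dots,x_m^{j(m)})\in\R^d.$$
Given a linear surjection $\Pi:\R^{2d}\to\R^d$ and a tempered distribution $K$ on $\R^d$, we consider the inequality
\begin{equation}\label{sbl}
\Big|\int_{\R^{2d}}\Big(\prod_{j\in Q}F_j(\Pi_jx)\Big)K(\Pi x)\,dx\Big|\le C\prod_{j\in Q}\|F_j\|_{p_j}
\end{equation}
for Schwartz functions $F_j$. We call $\Pi$ regular if none of the numbers
$$\Delta_j:=|\det(\Pi\Pi_j^T)|$$
vanishes. The customary hypothesis on the kernel is
\begin{equation}\label{symbol}
|\partial^\alpha\widehat K(\xi)|\le|\xi|^{-|\alpha|}\qquad(\xi\ne0,\ |\alpha|\le N).
\end{equation}

In the scalar case with $p_j=2^m$, Durcik and Thiele \cite[Theorem 1]{DT} proved that \eqref{sbl} holds for all kernels satisfying \eqref{symbol} if and only if $\Pi$ is regular. Their proof uses $N=3m$. Durcik, Slav\'ikov\'a and Thiele \cite{DST} extended the inequality, with $N=2^{6m}$, to the range
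\begin{equation}\label{range}
2^{m-1}<p_j\le\infty,\qquad \sum_{j\in Q}\frac1{p_j}=1,
\end{equation}
and showed that the threshold $2^{m-1}$ in this statement cannot be lowered. In both papers, $C$ is an unspecified function of upper bounds for $\|\Pi\|$ and the numbers $\Delta_j^{-1}$. The dependence of the constant on $\Pi$ is posed as a question in \cite{DT}.

Our answer involves two quantities. Write $\Pi x=\sum_{i,e}A_i^ex_i^e$ with $d\times d_i$ matrices $A_i^e$, put $\operatorname{vol}A=\det(A^TA)^{1/2}$, and define
$$\BL(\Pi):=\prod_{j\in Q}\Delta_{\bar j}^{-1/p_j},\qquad
\kappa(\Pi):=\max_{j\in Q}\frac1{\Delta_j}\prod_{i=1}^m\operatorname{vol}A_i^{j(i)}.$$
The first is the constant in the classical Brascamp-Lieb inequality on $\ker\Pi$. The second is at least one and measures how far $\Pi$ has degenerated. We replace \eqref{symbol} by H\"ormander's condition. If $K$ agrees away from the origin with a locally integrable function, put
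$$\|K\|_{\mathrm H}:=\|\widehat K\|_\infty+\sup_{h\ne0}\int_{|s|\ge2|h|}|K(s-h)-K(s)|\,ds.$$

\begin{theorem}\label{mainthm}
Let the exponents satisfy \eqref{range}. There is a constant $C$, depending only on $m$, $d$ and $\min_jp_j$, such that for all regular $\Pi$, all $K$ with $\|K\|_{\mathrm H}\le1$ and all Schwartz functions $(F_j)_{j\in Q}$ we have
\begin{equation}\label{main}
\Big|\int_{\R^{2d}}\Big(\prod_{j\in Q}F_j(\Pi_jx)\Big)K(\Pi x)\,dx\Big|
\le C\log(2\kappa(\Pi))\,\BL(\Pi)\prod_{j\in Q}\|F_j\|_{p_j}.
\end{equation}
\end{theorem}

The estimates \eqref{symbol} with $N=\lfloor d/2\rfloor+1$ imply that $\|K\|_{\mathrm H}$ is bounded in terms of $d$, see \cite{Hor} or \cite[Chapter VI, \S4.4]{Stein}. Hence Theorem \ref{mainthm} contains the inequalities quoted above. The next theorem concerns the sharpness of the factor $\BL(\Pi)$, of the logarithm, and of the number of derivatives.

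\begin{theorem}\label{sharpthm}
Let the exponents satisfy \eqref{range}. In \textup{(2)} and \textup{(3)} we consider the scalar case with $m\ge2$.
\begin{enumerate}
\item If $\Pi$ is regular and $K$ is the Dirac delta, then the best constant in \eqref{sbl} is $\BL(\Pi)$.
\item For all $N\ge0$ and $\lambda\ge1$ there are a regular $\Pi$ with $\kappa(\Pi)\le\lambda$ and a kernel satisfying \eqref{symbol} for which the best constant in \eqref{sbl} is at least
$$c\min\big(\log(2\lambda),\max_jp_j\big)\,\BL(\Pi).$$
Here $c>0$ depends only on $m$ and $N$.
\item If $\Pi x=x^1-x^0$ and $N\le m/2$, then there is no constant $C$ such that \eqref{sbl} holds for all kernels satisfying \eqref{symbol}.
\end{enumerate}
\end{theorem}

Let $C(\Pi)$ be the best constant in \eqref{sbl} over all kernels with $\|K\|_{\mathrm H}\le1$. For every regular $\Pi$, the ratio $C(\Pi)/\BL(\Pi)$ thus lies between $1$ and $C\log(2\kappa(\Pi))$. In the scalar case with $m\ge2$, if some $p_j$ is infinite, the supremum of this ratio over $\kappa(\Pi)\le\lambda$ is comparable to $\log(2\lambda)$. Moreover, for $m\ge 2$ the least admissible $N$ in the theorem of Durcik and Thiele is $\lfloor m/2\rfloor+1$.

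Theorem \ref{mainthm} also applies to shifted kernels. If $\psi$ is a Schwartz function with integral zero, then any finite sum $K(s)=\sum_k2^{-kd}\psi(2^{-k}s-u)$ over distinct integers $k$ satisfies
$$\|K\|_{\mathrm H}\le C\sup_{r>0}\sum_{k\in\Z}\min\big(1,2^{-k}r,2^k(1+|u|)/r\big)\le C\log(2+|u|).$$
For the twisted paraproduct, which is the case $m=2$ with one function constant, Lin and Slav\'ikov\'a \cite{LS} prove a bound that is logarithmic in one component of the shift and polynomial in the other. They expect it to be logarithmic in both, and we obtain this in the range \eqref{range}. For the shifted bilinear Hilbert transform see \cite{BD}.

Like \cite{DT} and \cite{DST}, we use the symmetrization by Cauchy-Schwarz and telescoping that goes back to Kova\v c \cite{K}, see also \cite{D}. Telescoping along an arbitrary sequence of scales appears in \cite{DKST}. The proof in \cite{DT} expands the kernel into translated derivatives of Gaussians and dominates translated Gaussians by centered ones. These steps lose powers of the parameters, and we use neither. Instead, Lemma \ref{indstep} bounds the oscillation of a correlation function, uniformly over translations, by increments of its Gaussian averages. The condition number enters through a single error term, which can be absorbed when consecutive scales differ by a large multiple of $\kappa(\Pi)$. Splitting all scales into such sequences costs the logarithm. To leave the exponent $2^m$, we multiply the functions by powers of a weight that is monotone in the scale. This replaces the localization to trees in \cite{DST}.

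Two questions are not settled here. We do not go beyond the range \eqref{range}. Also, for fixed finite exponents such as $p_j=2^m$, we do not know whether the logarithm is needed. Its removal would have strong consequences already in the scalar case with $m=2$. Take $\Pi x=(s_1,(s_2-s_1)/\epsilon)$ with $s=x^1-x^0$, take a truncated Riesz kernel, and let $\epsilon\to0$, as in the limiting arguments of \cite{KTZ}. Then \eqref{main} without the logarithm would bound
$$\int_{\R^3}F_{00}(x,y)F_{10}(x+t,y)F_{01}(x,y+t)F_{11}(x+t,y+t)\,dx\,dy\,\frac{dt}t.$$
We know of no $\L^p$ bound for this form. It contains the trilinear Hilbert transform, for which an estimate has only recently been announced \cite{OAI}.

\section{Normalizations and the inductive statement}\label{sec:statement}

In Sections 2 to 5, constants implied by $\lesssim$ depend only on $m$, $d$ and $\min_jp_j$. We write $\kappa=\kappa(\Pi)$. By multilinearity and approximation we may assume that the $F_j$ are real valued, compactly supported and not identically zero.

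Let $D$ be an invertible matrix that acts separately on each block $x_i^e$, and let $D_j=\Pi_jD\Pi_j^T$. Replace $\Pi$ by $\Pi D$ and $F_j$ by $F_j\circ D_j$. This preserves $\kappa$, and it divides both sides of \eqref{main} by $|\det D|=|\det D_j\det D_{\bar j}|$. We may therefore assume that every $A_i^e$ is an isometry. Then $\|\Pi\|^2\le2m$ and $\kappa^{-1}\le\Delta_j\le1$.

Put $V=\ker\Pi$ and
$$\Theta_j:=\Pi_j^T(\Pi\Pi_j^T)^{-1},\qquad L_j:=(I-\Theta_{\bar j}\Pi)\Pi_j^T.$$
Then $\Theta_j$ is a right inverse of $\Pi$, and $L_j:\R^d\to V$ is the inverse of $\Pi_j|_V$. By Cramer's rule,
\begin{equation}\label{cramer}
\|\Theta_j\|+\|L_j\|\lesssim\kappa.
\end{equation}
Normalize Lebesgue measure on $V$ so that $dx=dy\,ds$ for $x=y+\Theta_js$. This does not depend on $j$. Since the map $x\mapsto(\Pi_jx,\Pi x)$ has Jacobian $\Delta_{\bar j}$, we have
\begin{equation}\label{norms}
\|F_j\circ\Pi_j\|_{\L^{p_j}(V)}=\Delta_{\bar j}^{-1/p_j}\|F_j\|_{p_j}.
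\end{equation}
We normalize all the numbers \eqref{norms} to be one. It remains to bound the left-hand side of \eqref{main} by a multiple of $\log(2\kappa)$.

We denote by $g_t$ the centered Gaussian density with covariance $t^2I$, in a dimension that is clear from the context.

A face of the cube is described by a map $\tau:S\to\{0,1\}$ with $S\subseteq\{1,\dots,m\}$. Its facets are the extensions $\tau'$ of $\tau$ to one further index. For $j\in Q$, let $\tau j$ be the corner that agrees with $\tau$ on $S$ and with $j$ elsewhere. Given a tuple $G=(G_j)_{j\in Q}$ of real, bounded, compactly supported Borel functions on $\R^d$, define
\begin{equation}\label{ftau}
f_\tau(u):=\int_V\prod_{j\in Q}G_{\tau j}(\Pi_{\tau j}y+\Pi_ju)\,dy,\qquad E_\tau(t):=g_t*f_\tau(0).
\end{equation}
By H\"older's inequality, $f_\tau$ is bounded and continuous on $\R^{2d}$. Let $f_\tau^a$ be the convolution of $f_\tau$ with $g_a$ in all variables $u_i^e$ with $i\notin S$.

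Define the subspace
$$U_S:=\{v\in\R^{2d}:v_i^0=v_i^1\text{ for all }i\in S\}.$$
For $s=(s_i)_{i\in S}$, let $s^\circ\in\R^{2d}$ have the pair of components $(s_i/2,-s_i/2)$ for $i\in S$ and vanishing components otherwise. Every $u$ is uniquely of the form $s^\circ+v$ with $v\in U_S$, and then $s_i=u_i^0-u_i^1$. For $0<a\le b$ put
\begin{align*}
\omega_\tau(s;a,b)&:=\sup_{v\in U_S}\frac{|f_\tau^a(s^\circ+v)-f_\tau^a(s^\circ)|}{1+|v|/b},\\
O_\tau(a,b)&:=\sup_{\sigma\in[a,b]^S}\int\omega_\tau(s;a,b)\gamma_\sigma(s)\,ds,\qquad
\gamma_\sigma(s):=\prod_{i\in S}g_{\sqrt2\sigma_i}(s_i).
\end{align*}
Both quantities are nondecreasing in $b$ and at most $2\|f_\tau\|_\infty$. If $S$ is empty, there is no variable $s$, and
$$O_\emptyset(a,b)=\sup_{v\in\R^{2d}}\frac{|g_a*f_\emptyset(v)-g_a*f_\emptyset(0)|}{1+|v|/b}.$$

\begin{lemma}[The inductive statement]\label{indstep}
There are constants $C_1,C_2$ depending only on $m,d$ such that the following holds for all $G$ as above and all $0<a\le b\le c/2$. If $S=\{1,\dots,m\}$, then $O_\tau(a,b)=0$. Otherwise
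$$O_\tau(a,b)\le C_1\frac{\kappa b}{c}O_\tau(a,c)+C_1\sum_{\tau'}\Big(E_{\tau'}(a)-E_{\tau'}(c)+C_2O_{\tau'}(a,2c)\Big),$$
where $\tau'$ runs over the facets of $\tau$.
\end{lemma}

\begin{lemma}[The oscillation estimate]\label{osc}
There is a constant $C_0\ge2$ depending only on $m,d$ such that the following holds with $R:=C_0\kappa$. If $(t_n)_{n\in\Z}$ are positive numbers with $t_{n+1}\ge Rt_n$, then for the tuple $G=(F_j)_{j\in Q}$ we have
$$\sum_{n\in\Z}O_\emptyset(t_n,t_{n+1})\lesssim1.$$
\end{lemma}

Note that Lemma \ref{osc} puts no upper bound on $t_{n+1}/t_n$. This is what allows for H\"ormander's condition. We prove the two lemmas in the next two sections and deduce Theorem \ref{mainthm} in Section \ref{sec:kernel}.

\section{Proof of Lemma \ref{indstep}}

We begin with the only use of the regularity of $\Pi$ that involves $\kappa$. Let $X\subseteq U_S$ be a sum of coordinate blocks $(i,e)$ with $i\notin S$ that contains at least one block for each $i\notin S$. We claim that for every $v\in U_S$ there is $v'\in X$ with
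\begin{equation}\label{move}
f_\tau(\cdot+v)=f_\tau(\cdot+v'),\qquad |v'|\lesssim\kappa|v|.
\end{equation}
For $z\in V$, let $z^\tau$ arise from $z$ by replacing both $z_i^0$ and $z_i^1$ by $z_i^{\tau(i)}$ for all $i\in S$. Then $\Pi_jz^\tau=\Pi_{\tau j}z$, so $f_\tau$ is invariant under translation by $z^\tau$. Choose $k\in Q$ that agrees with $\tau$ on $S$ and is such that $X$ contains the blocks $(i,1-k(i))$ for $i\notin S$. Put $z=L_k\Pi_kv$. Then $v'=v-z^\tau$ lies in $X$, and \eqref{move} follows from \eqref{cramer}. If $S=\{1,\dots,m\}$, then $X=\{0\}$, and we obtain the first assertion of the lemma.

Next we compare Gaussian averages. Define
$$M_\tau(\sigma):=\int f_\tau^a(s^\circ)\gamma_\sigma(s)\,ds.$$
We claim that for every face $\tau$ and all $\sigma\in[a,c]^S$,
\begin{equation}\label{sandwich}
E_\tau(c)-C\,O_\tau(a,c)\le M_\tau(\sigma)\le E_\tau(a)+C\,O_\tau(a,c)
\end{equation}
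with $C$ depending only on $d$. Let $Z_i,Z_i^0,Z_i^1$ be independent standard Gaussian vectors in $\R^{d_i}$. For $\lambda\in[0,c]^m$ define a random vector $u$ by
$$u_i^e=\lambda_iZ_i+\sigma_iZ_i^e\quad(i\in S),\qquad u_i^e=\lambda_iZ_i^e\quad(i\notin S).$$
In the decomposition $u=s^\circ+v$, the vector $s$ has density $\gamma_\sigma$ and is independent of $v$, and $\E|v|\lesssim c$. Hence
\begin{equation}\label{compare}
|\E f_\tau^a(u)-M_\tau(\sigma)|\lesssim O_\tau(a,c).
\end{equation}

We use \eqref{compare} for two choices of $\lambda$. First let $t\in\{a,c\}$, let $\sigma_i=t$ and $\lambda_i=0$ on $S$, and let $\lambda_i=(t^2-a^2)^{1/2}$ off $S$. Then $\E f_\tau^a(u)=E_\tau(t)$. Second, let $\lambda_i=(c^2-\sigma_i^2)^{1/2}$ on $S$ and $\lambda_i=0$ off $S$. Then $\E f_\tau^a(u)$ is nonincreasing in each $\sigma_i$. Indeed, if $i\in S$ and all variables other than $u_i^0,u_i^1$ are fixed, then the integrand in \eqref{ftau} has the form $\Psi(u_i^0)\Psi(u_i^1)$ with a real function $\Psi$. We have
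$$\E\,\Psi(u_i^0)\Psi(u_i^1)=\E\,(g_{\sigma_i}*\Psi)^2\big((c^2-\sigma_i^2)^{1/2}Z_i\big),$$
and this is nonincreasing in $\sigma_i$ by Jensen's inequality and the semigroup law for Gaussians. Thus, up to errors as in \eqref{compare}, $M_\tau(\sigma)$ lies between $M_\tau(c,\dots,c)$ and $M_\tau(a,\dots,a)$, and these two numbers equal $E_\tau(c)$ and $E_\tau(a)$. This proves \eqref{sandwich}.

We now turn to the symmetrization. Put $c'=(c^2-a^2)^{1/2}$, so that $c/2\le c'\le c$. For $i\notin S$, let $P_i^e$ be convolution with $g_{c'}$ in the variable $u_i^e$, and let
$$H_i:=(1-P_i^0)(1-P_i^1).$$
Fix $i\notin S$, and put $S'=S\cup\{i\}$ and $\psi=g_a-g_c$. Then $H_if_\tau^a$ is the convolution of $f_\tau$ with $\psi$ in each of $u_i^0,u_i^1$ and with $g_a$ in the variables with index outside $S'$. Let $\tau_e$ be the facet with $\tau_e(i)=e$. For $v\in U_{S'}$ define
$$\Sigma_e(s,v):=\iint\psi(h)\psi(h')f^a_{\tau_e}\big(s^\circ+v+(h,h')_i\big)\,dh\,dh',$$
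where $(h,h')_i$ has $h,h'$ in the blocks $(i,0),(i,1)$ and vanishes elsewhere.

With all other variables fixed, the integrand of $f_\tau$ is a product $\Psi_0(u_i^0)\Psi_1(u_i^1)$, and the integrand of $f_{\tau_e}$ is $\Psi_e(u_i^0)\Psi_e(u_i^1)$. So $\Sigma_e(s,v)$ is an integral of squares of $\psi*\Psi_e$ and is nonnegative. The inequality $2|AB|\le A^2+B^2$ gives for $v\in U_S$
\begin{equation}\label{cs}
2|H_if_\tau^a(s^\circ+v)|\le\Sigma_0(s,v^{[0]})+\Sigma_1(s,v^{[1]}).
\end{equation}
Here $v^{[e]}\in U_{S'}$ arises by replacing both $v_i^0$ and $v_i^1$ by $v_i^e$, so $|v^{[e]}|\le2|v|$.

For $v\in U_{S'}$, the point $s^\circ+v+(h,h')_i$ differs from $(s,h-h')^\circ$ by a vector in $U_{S'}$ of length at most $|v|+|h|+|h'|$. Hence
$$|\Sigma_e(s,v)-\mu_e(s)|\le\nu_e(s)(1+|v|/c),$$
where, with $\widetilde\psi(h)=|\psi(h)|(1+|h|/c)$,
\begin{align*}
\mu_e(s)&:=\iint\psi(h)\psi(h')f_{\tau_e}^a\big((s,h-h')^\circ\big)\,dh\,dh',\\
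\nu_e(s)&:=\iint\widetilde\psi(h)\widetilde\psi(h')\,\omega_{\tau_e}\big((s,h-h');a,c\big)\,dh\,dh'.
\end{align*}
Taking $v=0$ shows $\mu_e+\nu_e\ge0$. Therefore $r_{\tau_e}:=\mu_e+2\nu_e$ satisfies $r_{\tau_e}\ge\nu_e\ge0$ and
\begin{equation}\label{sigma}
\Sigma_e(s,v)\le r_{\tau_e}(s)(1+|v|/c).
\end{equation}
Let $\sigma\in[a,c]^S$. Expanding $\psi*\psi$ gives
$$\int\mu_e\gamma_\sigma=M_{\tau_e}(\sigma,a)-2M_{\tau_e}\Big(\sigma,\sqrt{(a^2+c^2)/2}\Big)+M_{\tau_e}(\sigma,c).$$
Since $\widetilde\psi\lesssim g_{2a}+g_{2c}$, we also have $\int\nu_e\gamma_\sigma\lesssim O_{\tau_e}(a,2c)$. With \eqref{sandwich} we conclude for every facet $\tau'$ that
\begin{equation}\label{rbound}
0\le\int r_{\tau'}\gamma_\sigma\le2\big(E_{\tau'}(a)-E_{\tau'}(c)+C_2O_{\tau'}(a,2c)\big).
\end{equation}

Finally, we apply to $f_\tau^a$ the operator identity
\begin{equation}\label{split}
1=\sum_{i\notin S}H_i\prod_{k\notin S,\,k<i}(1-H_k)+\prod_{i\notin S}(P_i^0+P_i^1-P_i^0P_i^1).
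\end{equation}
Each $1-H_k$ is convolution with a signed measure on $U_S$ whose variation has mass at most $3$ and first moment $O(c)$. By \eqref{cs} and \eqref{sigma}, the sum in \eqref{split} therefore contributes at the point $s^\circ+v$ at most a multiple of $\sum_{\tau'}r_{\tau'}(s)(1+|v|/c)$.

The last product in \eqref{split} is a signed sum of at most $3^m$ operators $P$, each of which is convolution with $g_{c'}$ along a subspace $X$ as in \eqref{move}. For $v\in U_S$ and the corresponding $v'\in X$,
$$Pf_\tau^a(s^\circ+v)-Pf_\tau^a(s^\circ)=\int_X\big(f_\tau^a(s^\circ+w)-f_\tau^a(s^\circ)\big)\big(g_{c'}(w-v')-g_{c'}(w)\big)\,dw.$$
We have
$$\int_X(1+|w|/c)\,|g_{c'}(w-v')-g_{c'}(w)|\,dw\lesssim\frac{|v'|}c\lesssim\frac{\kappa|v|}{c},$$
by the mean value theorem if $|v'|\le c$ and by the triangle inequality otherwise. Collecting terms and using $b\le c$, we obtain
$$\omega_\tau(s;a,b)\lesssim\frac{\kappa b}c\,\omega_\tau(s;a,c)+\sum_{\tau'}r_{\tau'}(s).$$
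We integrate against $\gamma_\sigma$ with $\sigma\in[a,b]^S$ and use \eqref{rbound}. All constants in this section depend only on $m$ and $d$, so Lemma \ref{indstep} follows.

\section{Proof of Lemma \ref{osc}}

If all $p_j$ equal $2^m$, then $|E_\tau|\le1$ for the tuple $(F_j)$ by H\"older's inequality, and the differences in Lemma \ref{indstep} telescope. For other exponents we apply Lemma \ref{indstep} to a different tuple at each scale. Put
$$\alpha_j=1/p_j,\qquad q=2^{m-1},\qquad\theta=q\max_j\alpha_j\in[1/2,1).$$
Cubes in this section are open and axis parallel, and $[\,\cdot\,]_J$ denotes the average over a cube $J$. Each block $u_i^e$ occurs in exactly $q$ of the vectors $\Pi_ju$. Hence the generalized H\"older inequality \cite{Finner} gives, for cubes $J\subset\R^{2d}$ and functions $h_j\ge0$,
\begin{equation}\label{finner}
\Big[\prod_jh_j(\Pi_ju)^{1/q}\Big]_J\le\prod_j\big[h_j(\Pi_ju)\big]_J^{1/q}.
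\end{equation}

We construct a weight by the iteration of Rubio de Francia \cite{RdF}. For $h\ge0$ on $V$ let
$$\mathcal Mh(y):=\sum_{j\in Q}\ \sup_{I\ni\Pi_jy}[h\circ L_j]_I,$$
where $I$ runs over cubes in $\R^d$. Each summand is conjugate to the Hardy-Littlewood maximal operator. So $\mathcal M$ is bounded on $\L^{1/\theta}(V)$ and on $\L^\infty(V)$ by a number $A\lesssim1$. Define $W$ by
$$W^\theta:=\sum_{k\ge0}(2A)^{-k}\mathcal M^k(h^\theta),\qquad h:=\sum_{j:\,p_j<\infty}|F_j\circ\Pi_j|^{p_j}.$$
Then $W$ is bounded, $\mathcal M(W^\theta)\le2AW^\theta$, and for all $j$ and all cubes $I$,
\begin{equation}\label{weight}
\int_VW\lesssim1,\qquad|F_j\circ\Pi_j|\le W^{\alpha_j},\qquad[W^\theta\circ L_j]_I\lesssim\inf_IW^\theta\circ L_j.
\end{equation}
In particular, $W$ has a positive lower bound on every bounded set. Put
$$W_t(y):=\inf\{W(z):z\in V,\ |z-y|<t\},\qquad\Omega(t):=\int_VW_t.$$
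The function $W_t$ is positive and upper semicontinuous. The function $\Omega$ is nonincreasing and satisfies $0\le\Omega\lesssim1$.

Fix a face $\tau$. For $y\in V$ and $u\in\R^{2d}$ write $y_j:=y+L_{\tau j}\Pi_ju$, so that $\Pi_{\tau j}y_j=\Pi_{\tau j}y+\Pi_ju$. Call $\beta\in[0,\theta/q]^Q$ admissible if $\sum_j\beta_j=1$, and define
$$\Phi_{t,\beta}(y,u):=\prod_{j\in Q}F_{\tau j}(\Pi_{\tau j}y_j)\,W_t(y_j)^{\beta_j-\alpha_{\tau j}}.$$

\begin{lemma}[Changing the weight]\label{change}
Let $C_0$ be sufficiently large in terms of $m,d$. Let $\beta,\beta'$ be admissible, $0<t\le t'\le\ell$ and $v\in\R^{2d}$. Then
\begin{equation}\label{size}
\int_V\int|\Phi_{t,\beta}|\,g_\ell(u-v)\,du\,dy\lesssim1
\end{equation}
and
\begin{equation}\label{diff}
\int_V\int|\Phi_{t,\beta}-\Phi_{t',\beta'}|\,g_\ell(u-v)\,du\,dy\lesssim\sum_{k\ge0}2^{-k}\Big(\Omega(t/R)-\Omega\big(R(|v|+2^k\ell)\big)\Big).
\end{equation}
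\end{lemma}

\begin{proof}
We have $g_\ell(\cdot-v)\lesssim\sum_{k\ge0}2^{-k}|J_k|^{-1}1_{J_k}$, where $J_k$ is the cube with center $v$ and side $2^k\ell$. Fix $k$ and $y$, and put
$$J=J_k,\qquad t_*=t/R,\qquad T=R(|v|+2^k\ell),\qquad w=W_T(y).$$
If $C_0$ is large, \eqref{cramer} gives $|y_j-y|+t'\le T$ for $u\in J$. Hence
$$w\le W_{t'}(y_j)\le W_t(y_j)\le W_{t_*}(y_j)\le W(y_j).$$
So all terms of the sum
$$\epsilon:=\sum_{j\in Q}\big([W_{t_*}(y_j)/w]_J-1\big)$$
are nonnegative. By translation invariance, $\int_Vw\epsilon\,dy=2^m(\Omega(t_*)-\Omega(T))$. It therefore suffices to show
\begin{equation}\label{local}
[|\Phi_{t,\beta}|]_J+[|\Phi_{t',\beta'}|]_J\lesssim w(1+\epsilon),\qquad[|\Phi_{t,\beta}-\Phi_{t',\beta'}|]_J\lesssim w\epsilon.
\end{equation}

For a cube $J'\subseteq J$ of side $\ell'$, let $w_j=w_j(J')$ be the infimum of $W\circ L_{\tau j}$ over the concentric triple of the cube $\Pi_{\tau j}y+\Pi_jJ'$. Since $\Pi_{\tau j}$ does not increase distances, and by \eqref{finner} and \eqref{weight},
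\begin{equation}\label{subcube}
w_j\le W_{\ell'}(y_j)\quad(u\in J'),\qquad\Big[\prod_j(W(y_j)/w_j)^{\theta/q}\Big]_{J'}\lesssim1.
\end{equation}
First take $J'=J$. Then $w_j\le W_{t'}(y_j)$, and hence $w_j\le w(1+\epsilon)$. As $\max(\alpha_{\tau j},\beta_j)\le\theta/q$, we have
$$|\Phi_{t,\beta}|\le\prod_jw_j^{\beta_j}(W(y_j)/w_j)^{\theta/q},$$
and likewise for $\Phi_{t',\beta'}$. This proves the first inequality in \eqref{local}, and also the second if $\epsilon\ge1$.

Now let $\epsilon<1$. Put $\delta_j=\beta_j-\alpha_{\tau j}$ and
$$\Phi^*:=w^{\sum_j\delta_j}\prod_jF_{\tau j}(\Pi_{\tau j}y_j).$$
This function is the same for $\beta$ and $\beta'$. Let $\rho_j=W_t(y_j)/w\ge1$, and let $\delta_j^\pm$ be the positive and negative parts of $\delta_j$. Both $1$ and $\prod_j\rho_j^{\delta_j}$ lie between $\prod_j\rho_j^{-\delta_j^-}$ and $\prod_j\rho_j^{\delta_j^+}$. Since $\alpha_{\tau j}+\delta_j^+\le\theta/q$ and $|\delta_j|\le1/q$, it follows that
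\begin{equation}\label{frozen}
|\Phi_{t,\beta}-\Phi^*|\le w\prod_j(W(y_j)/w)^{\theta/q}\Big(1-\prod_j\rho_j^{-1/q}\Big).
\end{equation}
Partition $J$, up to a null set, into congruent cubes $J'$ with side in $[t_*,2t_*]$. The image under $L_{\tau j}$ of the triple cube in the definition of $w_j(J')$ has diameter $O(\kappa t_*)$, which is less than $t$ if $C_0$ is large. Together with \eqref{subcube}, this gives
$$w\le W_t(y_j)\le w_j(J')\le W_{t_*}(y_j)\qquad(u\in J').$$
By \eqref{frozen} and \eqref{subcube} we obtain
\begin{align*}
[|\Phi_{t,\beta}-\Phi^*|]_{J'}&\lesssim w\prod_j(w_j/w)^{1/q}\Big(1-\prod_j(w_j/w)^{-1/q}\Big)\\
&\le w\Big[\prod_j(W_{t_*}(y_j)/w)^{1/q}-1\Big]_{J'}.
\end{align*}
We average over the cubes $J'$ and apply \eqref{finner} on $J$. This gives
$$[|\Phi_{t,\beta}-\Phi^*|]_J\lesssim w\big((1+\epsilon)^2-1\big)\le3w\epsilon.$$
The same argument, with the same $t_*$, applies to $\Phi_{t',\beta'}$. This proves \eqref{local}.
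\end{proof}

We proceed to prove Lemma \ref{osc}. Choose $C_0\ge\max(2,4C_1)$ as in Lemma \ref{change}. Define the tuples
$$G_j^n:=F_j\cdot(W_{t_n}\circ L_j)^{2^{-m}-\alpha_j},$$
and denote the associated objects by $f_\tau^n$, $E_\tau^n$, $O_\tau^n$. The integrand of $f_\tau^n$ is $\Phi_{t_n,\beta}$ with $\beta_j=2^{-m}$. By \eqref{size} we have $|E_\tau^n(t_n)|\lesssim1$. By \eqref{diff} we have for integers $r\ge1$
$$|E_\tau^n(t_{n+r})-E_\tau^{n+r}(t_{n+r})|\lesssim\sum_{k\ge0}2^{-k}\big(\Omega(t_{n-1})-\Omega(t_{n+r+k+1})\big).$$
The sum of the right-hand side over $n\in\Z$ is $O(r)$. Fix $n_0$. The sum of $E_\tau^n(t_n)-E_\tau^{n+r}(t_{n+r})$ over $|n|\le n_0$ telescopes to at most $2r$ bounded terms. Hence
\begin{equation}\label{telescope}
\Big|\sum_{|n|\le n_0}\big(E_\tau^n(t_n)-E_\tau^n(t_{n+r})\big)\Big|\lesssim r.
\end{equation}

Put
$$Y_\tau:=\sup_{r\ge1}\frac1r\sum_{|n|\le n_0}O_\tau^n(t_n,t_{n+r}),$$
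which is finite because each $f_\tau^n$ is bounded. Apply Lemma \ref{indstep} to $G^n$ with $a=t_n$, $b=t_{n+r}$ and $c=t_{n+r+1}$. Then $C_1\kappa b/c\le1/4$ and $2c\le t_{n+r+2}$. Summing in $n$, dividing by $r$ and using \eqref{telescope}, we find
$$Y_\tau\le\tfrac12Y_\tau+C+C\sum_{\tau'}Y_{\tau'}$$
with $C\lesssim1$. Since $Y_\tau=0$ for $|S|=m$, downward induction on $|S|$ gives $Y_\emptyset\lesssim1$. We take $r=1$ and let $n_0\to\infty$ to obtain
\begin{equation}\label{weighted}
\sum_nO_\emptyset^n(t_n,t_{n+1})\lesssim1.
\end{equation}

It remains to remove the weights. Let $f$ be the function $f_\emptyset$ of the tuple $(F_j)$. Its integrand is $\Phi_{t_n,\alpha}$ with $\tau=\emptyset$, and $\alpha$ is admissible. If $2^l\le1+|v|/t_{n+1}<2^{l+1}$, then $R(|v|+2^kt_n)\le t_{n+k+l+4}$. So \eqref{diff} with $t=t'=\ell=t_n$ gives
$$\sup_v\frac{|g_{t_n}*(f-f_\emptyset^n)(v)|}{1+|v|/t_{n+1}}\lesssim\sum_{k,l\ge0}2^{-k-l}\big(\Omega(t_{n-1})-\Omega(t_{n+k+l+4})\big).$$
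The sum of the right-hand side over $n$ is $O(1)$. Together with \eqref{weighted}, this proves Lemma \ref{osc}.

\section{Proof of Theorem \ref{mainthm}}\label{sec:kernel}

The function $f$ is invariant under translation by $V$. Hence $f=\phi\circ\Pi$ with a smooth, compactly supported function $\phi$ on $\R^d$, and $\|\phi\|_\infty\le1$ by H\"older's inequality. The integral in \eqref{main} is $\langle K,\phi\rangle$. Put $\phi_l=g_{2^l}*\phi$, and for integers $l<k$ put
$$o(l,k):=\sup_{s\in\R^d}\frac{|\phi_l(s)-\phi_l(0)|}{1+2^{-k}|s|}.$$
We first show that for all nonnegative coefficients $c_{l,k}$,
\begin{equation}\label{packing}
\sum_{l<k}c_{l,k}\,o(l,k)\lesssim\log(2\kappa)\,\sup_{n\in\Z}\sum_{l<n\le k}c_{l,k}.
\end{equation}

Let $a=2^l/(2m)$. The image of the measure $g_a\,du$ under $\Pi$ has covariance at most $4^lI$. So there is a centered Gaussian vector $Z$ in $\R^d$ with covariance at most $4^lI$ such that, for any fixed $j$,
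$$\phi_l(s)=\E\,(g_a*f)(\Theta_j(s+Z)).$$
By \eqref{cramer} it follows that $o(l,k)\lesssim O_\emptyset(2^l/(2m),R2^k)$.

Consider a finite family of pairwise disjoint intervals $(l,k]$, listed in increasing order. Sorting their positions in the list by residues, we split it into $O(\log(2\kappa))$ subfamilies in which consecutive intervals $(l,k]$ and $(l',k']$ satisfy $2^{l'}/(2m)\ge R^22^k$. Lemma \ref{osc} applies to each subfamily. Hence the sum of $o(l,k)$ over the family is $O(\log(2\kappa))$. Let $\Gamma(n)$ be the supremum of these sums over families contained in $(-\infty,n]$. Then $\Gamma$ is nondecreasing, $0\le\Gamma\lesssim\log(2\kappa)$, and
$$o(l,k)\le\Gamma(k)-\Gamma(l)=\sum_{l<n\le k}(\Gamma(n)-\Gamma(n-1)).$$
This implies \eqref{packing}.

Next we record some standard consequences of $\|K\|_{\mathrm H}\le1$. Let $\chi$ be smooth, radially nonincreasing, equal to one on the unit ball and supported in the ball of radius two. Put $\chi_k=\chi(2^{-k}\cdot)$ and $K_k=(\chi_k-\chi_{k-1})K$. Since $\|\widehat K\|_\infty\le1$ and the $\L^1$ norm of the Fourier transform is invariant under dilations,
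\begin{equation}\label{cancel}
|\langle K,\chi_k\rangle|\lesssim1,\qquad\limsup_{k\to-\infty}|\langle K,\chi_k\phi\rangle|\lesssim|\phi(0)|\le1.
\end{equation}
Let $\zeta\ge0$ be a smooth function of integral one, supported in the ball of radius $r/2$, with $\|\zeta\|_2\lesssim r^{-d/2}$. Then $\int_{|s|\ge r}|K-K*\zeta|\le1$ and $\|K*\zeta\|_2\lesssim r^{-d/2}$. Hence $\int_{r\le|s|\le2r}|K|\lesssim1$ for all $r>0$, and in particular $\|K_k\|_1\lesssim1$. If $2^k>8|h|$, we also have
$$\|K_k-K_k(\cdot-h)\|_1\lesssim2^{-k}|h|+\int_{2^{k-1}\le|s|\le2^{k+1}}|K(s)-K(s-h)|\,ds,$$
and the sum of these terms over all such $k$ is $O(1)$. There are $O(1+2^{-l}|h|)$ other indices $k\ge l$. Therefore the numbers
$$\eta_{k,l}:=\int g_{2^l}(h)(1+2^{-l}|h|)\,\|K_k-K_k(\cdot-h)\|_1\,dh\qquad(l\le k)$$
satisfy
\begin{equation}\label{eta}
\sup_l\sum_{k\ge l}\eta_{k,l}\lesssim1.
\end{equation}

By \eqref{cancel}, it suffices to bound the sum over a finite interval of indices $k$ of
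\begin{equation}\label{three}
\int K_k\phi=\phi_k(0)\int K_k+\int K_k\,(\phi_k-\phi_k(0))+\int K_k\,(\phi-\phi_k).
\end{equation}
As $\phi_k$ is a Gaussian average of $\phi_{k-1}$ of width at most $2^k$, we have
$$|\phi_k(s)-\phi_{k-1}(0)|\lesssim o(k-1,k)\qquad(|s|\le2^{k+1}).$$
We sum the first term in \eqref{three} by parts using \eqref{cancel}, and we use $\|K_k\|_1\lesssim1$ in the second. Together these two terms contribute at most a multiple of $1+\sum_ko(k-1,k)$, which is $O(\log(2\kappa))$ by \eqref{packing}.

For the third term, let $l'<l\le k$ and $t=(4^l-4^{l'})^{1/2}$. Then $g_t\lesssim g_{2^l}$ and
$$\int K_k\,(\phi_{l'}-\phi_l)=\iint g_t(h)\big(K_k(s)-K_k(s-h)\big)\big(\phi_{l'}(s)-\phi_{l'}(0)\big)\,ds\,dh.$$
The integrand vanishes unless $|s|\le2^{k+1}+|h|$. Hence this expression is bounded by a multiple of $\eta_{k,l}\,o(l',k)$.

Fix $k$ with $K_k\ne0$. Then $\eta_{k,l}$ is positive and tends to zero as $l\to-\infty$. Put $l_0=k$, and let $l_{\nu+1}$ be the largest integer $l<l_\nu$ with $\eta_{k,l}\le\eta_{k,l_\nu}/2$. Since $\phi_l\to\phi$ uniformly as $l\to-\infty$,
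$$\Big|\int K_k\,(\phi-\phi_k)\Big|\lesssim\sum_{\nu\ge0}\eta_{k,l_\nu}\,o(l_{\nu+1},k).$$
Given $n\le k$, let $\nu_0$ be the index with $l_{\nu_0+1}<n\le l_{\nu_0}$. Then
$$\sum_{\nu:\,l_{\nu+1}<n}\eta_{k,l_\nu}\le2\eta_{k,l_{\nu_0}}\le4\eta_{k,n}.$$
By \eqref{eta}, the sum of the right-hand side over $k\ge n$ is $O(1)$. So \eqref{packing} bounds the contribution of the third term in \eqref{three} by $O(\log(2\kappa))$. This completes the proof of Theorem \ref{mainthm}.

\section{Proof of Theorem \ref{sharpthm}}

In this section, constants depend only on $m$ and $N$, and $\chi$ is as in Section \ref{sec:kernel}. The example for (2) is modeled on the endpoint examples in \cite{K} and \cite{KTZ}. Quadratic phases as in (3) are used in \cite{MPTT}.

Proof of (1). For the Dirac delta, the integral in \eqref{sbl} is $\int_V\prod_jF_j(\Pi_jy)\,dy$. The identity \eqref{norms} holds for every regular $\Pi$, so H\"older's inequality gives \eqref{sbl} with constant $\BL(\Pi)$. Equality holds for $F_j=(h\circ L_j)^{1/p_j}$ with a Gaussian $h$ on $V$. If $p_j=\infty$, we approximate the constant function by dilates of $\chi$.

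Proof of (2). Denote the constant corners of $Q$ by $\mathbf0$ and $\mathbf1$. After interchanging $x_i^0$ and $x_i^1$ for some $i$, we may assume that $p_{\mathbf1}$ is the largest exponent. Let $0<\epsilon<1$ and
$$\mathbf n=m^{-1/2}(1,\dots,1)^T,\qquad A=(1+\epsilon)I-\mathbf n\mathbf n^T,\qquad\Pi x=Ax^0+x^1.$$
If $j$ has $k$ zeros, then $\Delta_j$ is a principal minor of $A$ of order $k$, namely
$$\Delta_j=(1+\epsilon)^{k-1}(1+\epsilon-k/m).$$
So $\Delta_{\mathbf0}$ is comparable to $\epsilon$, and all other $\Delta_j$ are comparable to one. Thus
$$\kappa(\Pi)\le C_3/\epsilon,\qquad\BL(\Pi)\le C_3\epsilon^{-1/p_{\mathbf1}}$$
for some constant $C_3$. Let $\psi(s)=(\mathbf n\cdot s)\chi(s)$ and
$$K(s)=\int_\epsilon^1t^{-m}\psi(s/t)\,\frac{dt}t.$$
Since $\psi$ has integral zero, a fixed multiple of $K$ satisfies \eqref{symbol} for all $\epsilon$.

Let $F_{\mathbf0}\ge0$ be a fixed smooth function of integral one supported in the unit ball. Let $h$ be smooth with $|h|\le1$ and $h(r)=\operatorname{sgn}r$ for $|r|\ge\epsilon$. Put $F_{\mathbf1}(z)=h(\mathbf n\cdot z)\chi(z/5)$, and $F_j(z)=\chi(z/5)$ for all other $j$. All norms $\|F_j\|_{p_j}$ are bounded by a constant. If $|x^0|\le1$ and $|\Pi x|\le2$, then $|x|\le5$. Since $\mathbf n^TA=\epsilon\mathbf n^T$, the integral in \eqref{sbl} therefore equals
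$$\int F_{\mathbf0}(x^0)\int_\epsilon^1\int\psi(s)\,h(t\,\mathbf n\cdot s-\epsilon\,\mathbf n\cdot x^0)\,ds\,\frac{dt}t\,dx^0.$$
The innermost integrand equals $|\psi(s)|$ outside the strip $|\mathbf n\cdot s|\le2\epsilon/t$. So the innermost integral is at least $\|\psi\|_1-C\epsilon/t$, and the whole expression is at least $\|\psi\|_1\log(1/\epsilon)-C$.

If $\min(\log(\lambda/C_3),p_{\mathbf1})$ exceeds a sufficiently large constant, we choose $\log(1/\epsilon)$ equal to this minimum. Then $\kappa(\Pi)\le\lambda$ and $\BL(\Pi)\le3C_3$, and the claim follows. Otherwise the claim follows from (1) with $\Pi x=x^1-x^0$, for which $\kappa(\Pi)=1$.

Proof of (3). Write $\sum_{i<k}s_is_k=\frac12s\cdot Bs$ with a symmetric matrix $B$. Its eigenvalues are $m-1$ and $-1$, so it is invertible. For $s=x^1-x^0$, each monomial of this quadratic form is a function of some $\Pi_jx$. Hence there are real polynomials $P_j$ with
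$$\tfrac12\,\Pi x\cdot B\Pi x=\sum_{j\in Q}P_j(\Pi_jx).$$
Suppose that \eqref{sbl} holds with one constant for all kernels satisfying \eqref{symbol}. Apply it to $F_j=e^{2\pi iP_j}\chi(\cdot/r)$ and a Schwartz kernel $K$ satisfying \eqref{symbol}, divide by $r^m$, and let $r\to\infty$. By dominated convergence and the formula for the Fourier transform of an imaginary Gaussian,
\begin{equation}\label{chirp}
|\det B|^{-1/2}\Big|\int\widehat K(\xi)e^{-\pi i\xi\cdot B^{-1}\xi}\,d\xi\Big|=\Big|\int K(s)e^{\pi is\cdot Bs}\,ds\Big|\le C',
\end{equation}
with $C'$ independent of $K$. For $\rho>2$ take
$$\widehat K(\xi)=|\xi|^{-m}e^{\pi i\xi\cdot B^{-1}\xi}\big(\chi(\xi/\rho)-\chi(\xi)\big).$$
This function is supported in $|\xi|\ge1$, and for $|\alpha|\le m/2$ it satisfies there
$$|\partial^\alpha\widehat K(\xi)|\le C|\xi|^{|\alpha|-m}\le C|\xi|^{-|\alpha|}$$
uniformly in $\rho$. So a fixed multiple of $K$ satisfies \eqref{symbol}, while the left-hand side of \eqref{chirp} grows like $\log\rho$. This contradiction proves (3).

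\end{document}
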